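# Characteristic strong subalgebras and symmetric operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhuk proved that every finite Taylor algebra has a strong subalgebra or an affine quotient, and used this to characterize the idempotent algebras with a weak near-unanimity term of a given arity. We prove a version of the first theorem that respects all automorphisms. With it we extend the second theorem from the symmetric group to an arbitrary transitive group. As a consequence, a finite idempotent algebra has symmetric term operations of all arities if and only if each of its subquotients has an element fixed by all automorphisms. This answers a question of Carvalho and Krokhin. We also show that it suffices to check the arities up to the largest prime not exceeding the size of the algebra, which proves a conjecture of Brady and Mui with the optimal bound. Hence it is decidable whether the basic linear programming relaxation solves the Constraint Satisfaction Problem over a given finite constraint language.

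## 1 Introduction

For a finite set $\Gamma$ of relations on a finite set, the *Constraint Satisfaction Problem* $\mathrm{CSP}(\Gamma)$ asks whether a given conjunction of relations from $\Gamma$ is satisfiable. Bulatov [8] and Zhuk [18] proved that it is tractable if $\Gamma$ is preserved by a *weak near-unanimity (WNU)* operation, that is, an operation of arity at least 3 satisfying
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y),$$
and that it is NP-complete otherwise.

In [19] Zhuk isolated the theory of strong subalgebras behind his proof. He showed that a finite Taylor algebra with more than one element has a nontrivial strong subalgebra or an affine quotient [19, Theorem 3.3]. From this he derived the following refinement of the theorem of Maróti and McKenzie [15]. All notions are defined in Section 2.

**Theorem 1.1** ([19, Theorem 4.13]). *Suppose $n\ge3$. A finite idempotent algebra $\mathbf A$ has an $n$-ary WNU term operation if and only if it is Taylor and $\mathrm{HS}(\mathbf A)$ contains no $p$-affine algebra with $p\mid n$.*

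The core of Theorem 1.1 is that a subuniverse of $\mathbf A^n$ invariant under the symmetric group $S_n$ contains a constant tuple. Similar results are known for some other groups. Barto and Kozik [3] treated the cyclic group of prime order $p>|A|$, and a refinement due to Zhuk covers every prime [6, Theorem 4.1.8]. The action of $S_n$ on pairs was studied by Barto, Boroš, Brunar, Pinsker and Zhuk; see [20, Section 1.3].

The general case is tied to an open problem. The basic linear programming relaxation (BLP) solves $\mathrm{CSP}(\Gamma)$ exactly when $\Gamma$ has symmetric polymorphisms of all arities [13]. Carvalho and Krokhin [9] showed that if a finite algebra $\mathbf A$ lacks such term operations, then some finite algebra in $\mathrm{HSP}(\mathbf A)$ has two automorphisms without a common fixed point. They asked whether it can be found in $\mathrm{HS}(\mathbf A)$, and noted that even the decidability of solvability by BLP was open. Brady and Mui [7] conjectured that symmetric operations of arities up to $|A|$ yield all arities, and proved this for $|A|\le4$. Meyer and Starke [16] reduced the obstructions to actions of finite simple groups, without bounding the group in terms of $|A|$.

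We prove the following.

1. In a Taylor algebra, either a nontrivial strong subuniverse can be chosen invariant under all automorphisms, or the non-affine simple quotients are independent (Theorem 3.2).
2. For every transitive action of a finite group, the existence of constant tuples is characterized by obstructions in $\mathrm{HS}(\mathbf A)$ (Theorem 4.5). For $S_n$ these are the obstructions of Theorem 1.1.
3. An algebra with WNU terms of all arities has terms that are symmetric on every tuple whose multiplicities have no ties, and this is best possible (Theorem 4.8).
4. The question of Carvalho and Krokhin has a positive answer for idempotent algebras, and the conjecture of Brady and Mui holds (Theorem 4.11, Corollary 5.2). Solvability by BLP is decidable in exponential time (Theorem 5.3).

In another direction, Zhuk [20] derived from a WNU operation of odd arity an operation that is symmetric on all two-element sets. Our results do not contain that theorem.

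The difficulty with a general group is that the images of a strong subuniverse under the group may be disjoint. Our idea is to start from *maximal* proper reflexive relations whose digraphs are strongly connected. Any two of them compose to the full relation. This produces a canonical family of pairwise intersecting central subuniverses, and such a family has a common element.

Section 2 fixes the notation. Section 3 recalls the facts we need from [19] and states the theorem on characteristic strong subalgebras. Section 4 applies it to term operations, and Section 5 to the CSP. Its proof is given in Section 6.

## 2 Preliminaries

### 2.1 Algebras

All algebras are finite and nonempty, and they are idempotent unless we say otherwise. Thus blocks of congruences are subuniverses, and fixing a coordinate of an invariant relation gives an invariant relation. A subuniverse is *nontrivial* if it is nonempty and proper. We write $\mathrm{HS}(\mathbf A)$ for the class of homomorphic images of subalgebras of $\mathbf A$ (its *subquotients*), and $\mathrm{HSP}(\mathbf A)$ for the subquotients of finite powers of $\mathbf A$. A *simple* algebra has exactly two congruences. A congruence is *maximal* if its quotient is simple.

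An algebra $\mathbf A$ is called

- *Taylor* if $\mathrm{HS}(\mathbf A)$ contains no two-element algebra whose operations are projections;
- *polynomially complete (PC)* if its operations and the constants generate all operations on $A$;
- *$p$-affine*, for a prime $p$, if $A$ carries a group structure isomorphic to $\mathbb Z_p^s$, $s\ge1$, such that $x-y+z$ is a term operation and all basic operations are group homomorphisms;
- *abelian* if the diagonal is a block of a congruence of $\mathbf A^2$.

An abelian Taylor algebra is polynomially equivalent to a module [11, 4]. If $p$ is a prime dividing its size, then $px=py$ defines a congruence different from equality. Hence *a simple abelian Taylor algebra is $p$-affine for some $p$.*

### 2.2 Relations

Put $[n]=\{1,\dots,n\}$. We write $R\le_{sd}\mathbf A\times\mathbf B$ if $R$ is a subuniverse that projects onto both factors. For $R\subseteq A\times B$ and $C\subseteq A$ put
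$$C+R=\{b\mid \exists c\in C\colon (c,b)\in R\},\qquad a+R=\{a\}+R,\qquad Z(R)=\{a\in A\mid a+R=B\}.$$
The composition $\rho\circ\rho'$ consists of the pairs $(a,c)$ such that $(a,b)\in\rho$ and $(b,c)\in\rho'$ for some $b$.

### 2.3 Groups and operations

Groups are finite, and an action on an algebra is always an action by automorphisms. A *fixed point* is an element fixed by the whole group. If $G$ acts on a set $Y$, then it acts on $\mathbf A^Y$ by $(gr)(y)=r(g^{-1}y)$.

An operation is *symmetric* if it is invariant under all permutations of its arguments, and *cyclic* if it is invariant under the cyclic shift. The $m$-ary term operations of $\mathbf A$ form a subalgebra $\mathrm{Clo}_m(\mathbf A)$ of $\mathbf A^{A^m}$. The group $S_m$ acts on it by permuting arguments, and the fixed points are the symmetric term operations.

## 3 Characteristic strong subalgebras

### 3.1 Binary absorbing and central subuniverses

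A subuniverse $B$ of $\mathbf A$ is *absorbing* with a term operation $t$ if $t$ returns an element of $B$ whenever all of its arguments except at most one lie in $B$. If $t$ can be chosen binary, $B$ is *binary absorbing (BA)*. An absorbing subuniverse $C$ is *central* if for each $a\notin C$ the pair $(a,a)$ is outside the subuniverse of $\mathbf A^2$ generated by $(\{a\}\times C)\cup(C\times\{a\})$.

We use the following results of Zhuk, numbered as in the arXiv version of [19].

**Lemma 3.1** ([19]). *Suppose $\mathbf A$ and $\mathbf B$ are algebras of the same type.*

1. *(Lemma 3.2) A subuniverse $Z$ of $\mathbf A$ is BA if and only if no $E\le\mathbf A^2$ meets both $Z\times A$ and $A\times Z$ while missing $Z\times Z$.*
2. *(Theorem 3.5(2)) If $R\le_{sd}\mathbf A\times\mathbf B$ and $C$ is BA (central) in $\mathbf A$, then $C+R$ is BA (central) in $\mathbf B$.*
3. *(Theorem 6.15, Lemma 3.4) If $R\le_{sd}\mathbf A\times\mathbf B$ and $\mathbf B$ is a Taylor algebra without nontrivial BA subuniverses, then $Z(R)$ is central in $\mathbf A$.*
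4. *(Lemma 6.4, Theorem 3.7) An intersection of central subuniverses of $\mathbf A$ is central. It is nonempty if any two of them meet.*
5. *(Lemma 6.24) If $\mathbf A^m$ has a nontrivial BA or central subuniverse, then so does $\mathbf A$.*
6. *(Corollary 4.2.1) If $\mathbf A$ is Taylor, then so is every algebra in $\mathrm{HSP}(\mathbf A)$.*

### 3.2 Existence of a characteristic strong subalgebra

A subuniverse is *characteristic* if every automorphism maps it onto itself.

**Theorem 3.2.** *Suppose $\mathbf A$ is a Taylor algebra. Then*

1. *$\mathbf A$ has a nontrivial characteristic BA subuniverse, or*
2. *$\mathbf A$ has a nontrivial characteristic central subuniverse, or*
3. *both of the following hold:*
   - *(a) every simple quotient of $\mathbf A$ is $p$-affine for some $p$, or is PC, or preserves a partial order with a least and a greatest element;*
   - *(b) if $\theta_1,\dots,\theta_k$ are distinct maximal congruences whose quotients are not $p$-affine for any $p$, then the natural map $\mathbf A\to\mathbf A/\theta_1\times\dots\times\mathbf A/\theta_k$ is onto.*

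The theorem is proved in Section 6. The ordered case cannot be omitted, as the two-element majority algebra shows.

For Taylor algebras, Theorem 3.2 implies [19, Theorem 3.3]. Indeed, in case (3) take a simple quotient. If it has a nontrivial BA or central subuniverse, then so does $\mathbf A$, by taking the preimage. If not, Lemma 3.1(3) excludes the order, so the quotient is $p$-affine or gives a PC subuniverse in the sense of [19].

## 4 Existence of symmetric terms

Throughout this section a group $G$ acts transitively, but not necessarily faithfully, on $[n]$, where $n\ge2$. We denote the stabilizer of $1$ by $K$. Any finite set with at least two elements may replace $[n]$.

### 4.1 Auxiliary statements

We say that $\mathbf A$ has the *constant tuple property* for a transitive action of $G$ on $Y$ if every nonempty $G$-invariant subuniverse of $\mathbf A^Y$ contains a constant tuple. The next lemma is the usual passage from local to global conditions; compare [12].

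**Lemma 4.1.** *Suppose $G$ acts on a finite set $Y$, and $\mathbf A$ has the constant tuple property for the orbits $Y_1,\dots,Y_m$. Then every nonempty $G$-invariant $R\le\mathbf A^Y$ contains a tuple that is constant on each $Y_j$.*

*Proof.* The tuples of $R$ that are constant on each of $Y_1,\dots,Y_{j-1}$ form a $G$-invariant subuniverse. If it is nonempty, its projection onto $Y_j$ contains a constant tuple. The claim follows by induction on $j$. ∎

Call a prime $p$ *singular* for the action of $G$ on $[n]$ if some nonempty $G$-invariant affine subspace of $\mathbb Z_p^n$ has no constant tuple. This condition does not involve $\mathbf A$.

**Lemma 4.2.**

1. *Every prime divisor of $n$ is singular.*
2. *A singular prime divides the order of every transitive subgroup of $G$.*
3. *If $p$ is not singular, then every $p$-affine algebra has the constant tuple property.*

*Proof.* (1) Use the subspace $x_1+\dots+x_n=1$.

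(2) Let $L$ be a transitive subgroup with $p\nmid|L|$. An invariant affine subspace containing $r$ also contains the constant tuple $|L|^{-1}\sum_{g\in L}gr$.

(3) Let the universe be $\mathbb Z_p^s$. A nonempty subuniverse of the $n$-th power is closed under $x-y+z$, so it is an affine subspace of $\mathbb Z_p^{[s]\times[n]}$. Apply Lemma 4.1 to the algebra $(\mathbb Z_p;x-y+z)$ and the orbits $\{j\}\times[n]$. ∎

In particular, if $G$ has a regular subgroup, the singular primes are the prime divisors of $n$. In general there may be more. For $S_6$ acting on the 15 pairs, the graphs with all degrees even and an odd number of edges show that 2 is singular. This phenomenon was found in the work described in [20, Section 1.3].

### 4.2 Constant tuple

An *obstruction* for $\mathbf A$ and the action of $G$ is an algebra $\mathbf S\in\mathrm{HS}(\mathbf A)$ of one of the following kinds.

- **(O1)** $\mathbf S$ has two elements and its operations are projections.
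- **(O2)** $\mathbf S$ is $p$-affine for a singular prime $p$.
- **(O3)** Some subgroup $H$ with $K\le H\le G$ acts on $\mathbf S$ so that $K$ acts trivially and $H$ has no fixed point.

**Lemma 4.3.** *Suppose there is no obstruction. Then $\mathbf A$ has the constant tuple property.*

*Proof.* It suffices to show that an inclusion-minimal nonempty $G$-invariant $R\le\mathbf A^n$ consists of one constant tuple. By transitivity, $R$ has the same projection $D$ onto every coordinate. Assume that $|D|\ge2$, and choose a homomorphism $\varphi$ from $\mathbf D$ onto a simple algebra $\mathbf S$.

*Case 1: $\mathbf S$ is $p$-affine.* Then $p$ is not singular. By Lemma 4.2(3), the image of $R$ in $\mathbf S^n$ contains a constant tuple $(c,\dots,c)$. So $R\cap\varphi^{-1}(c)^n$ is a nonempty $G$-invariant subuniverse. It is proper in $R$ because $\varphi^{-1}(c)\ne D$. This contradicts minimality.

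*Case 2: $\mathbf S$ is not $p$-affine for any $p$.* The algebra $\mathbf R$ is Taylor by Lemma 3.1(6), and $G$ acts on it. By minimality it has no nontrivial characteristic subuniverse, so it satisfies condition (3) of Theorem 3.2.

Let $\theta$ be the kernel of the map $r\mapsto\varphi(r(1))$ on $R$. Then $\mathbf R/\theta\cong\mathbf S$. Let $H=\{g\in G\mid g\theta=\theta\}$. For $g\in K$ we have $(gr)(1)=r(1)$, so $K\le H$ and $K$ acts trivially on $\mathbf R/\theta$. Since there is no obstruction (O3), $H$ fixes a block $E$ of $\theta$.

For every $g\in G$, the set $gE$ is a block of the maximal congruence $g\theta$, whose quotient is isomorphic to $\mathbf S$. If $g\theta=g'\theta$, then $g^{-1}g'\in H$, and so $gE=g'E$. Thus we have chosen exactly one block of each congruence in the orbit of $\theta$. By Theorem 3.2(3b), the intersection $\bigcap_{g\in G}gE$ is nonempty. It is a proper $G$-invariant subuniverse of $\mathbf R$, which again contradicts minimality. ∎

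### 4.3 Blockers

The first two constructions below generalize the blockers of [19].

**Lemma 4.4.** *Suppose there is an obstruction $\mathbf S$. Then $\mathbf A$ does not have the constant tuple property.*

*Proof.* We find a nonempty $G$-invariant $Q\le\mathbf S^n$ without constant tuples. Its preimage under a homomorphism from a subalgebra of $\mathbf A$ onto $\mathbf S$ then has the same properties.

(O1) Let $Q$ be the set of all nonconstant tuples.

(O2) Let $L\subseteq\mathbb Z_p^n$ witness that $p$ is singular, and fix a nonzero $v\in S$. Let $Q$ consist of the tuples $r$ satisfying $\sum_i c_ir(i)=bv$ for every equation $\sum_i c_ix_i=b$ that holds on $L$. The operations of $\mathbf S$ are additive and idempotent, so $Q$ is a subuniverse. It is $G$-invariant and contains $(x_1v,\dots,x_nv)$ for each $x\in L$. A linear functional on $S$ sending $v$ to $1$ maps $Q$ into $L$. Hence $Q$ has no constant tuple.

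(O3) Put
$$Q=\{r\in S^n\mid r(gh1)=h^{-1}r(g1)\text{ for all }g\in G,\ h\in H\}.$$
This is a $G$-invariant subuniverse, and a constant tuple in it would give a fixed point of $H$. To see that $Q\ne\varnothing$, take $s\in S$ and representatives $g_1,\dots,g_m$ of the left cosets of $H$, and put $r(g_jh1)=h^{-1}s$. This is well defined because $K\le H$ and $K$ acts trivially on $S$. The resulting tuple lies in $Q$. ∎

### 4.4 Main theorems

An operation $t$ whose arguments are indexed by $G$ is a *$G$-loop operation* if the value $t\big((x_{gi})_{g\in G}\big)$ does not depend on $i\in[n]$, for all $x_1,\dots,x_n$.

**Theorem 4.5.** *For an algebra $\mathbf A$ and a transitive action of $G$ on $[n]$, the following are equivalent:*

1. *$\mathbf A$ has a $G$-loop term operation;*
2. *every nonempty $G$-invariant subuniverse of $\mathbf A^n$ contains a constant tuple;*
3. *$\mathrm{HS}(\mathbf A)$ contains no obstruction (O1), (O2) or (O3).*

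*Proof.* Lemmas 4.3 and 4.4 give $(2)\Leftrightarrow(3)$.

$(1)\Rightarrow(2)$. Given a tuple $r$ of the relation, apply the operation to the tuples $g^{-1}r$, $g\in G$.

$(2)\Rightarrow(1)$. Let $G$ act on $Y=A^n\times[n]$ through the second factor. Define $c_g\in A^Y$ by $c_g(a,i)=a(gi)$. Since $hc_g=c_{gh^{-1}}$, the tuples $c_g$ generate a $G$-invariant subuniverse. By Lemma 4.1 it contains a tuple $t((c_g)_{g\in G})$ that is constant on each orbit $\{a\}\times[n]$. This $t$ is a $G$-loop term operation. ∎

The case $G=S_n$ of the next corollary is the core of Theorem 1.1. The corollary also applies to much smaller groups, such as the dihedral groups of odd prime degree.

**Corollary 4.6.** *Suppose $G\le S_n$ is primitive, is not regular, and has a regular subgroup. Then $\mathbf A$ has the constant tuple property for $G$ if and only if it has an $n$-ary WNU term operation.*

*Proof.* The subgroup $K$ is maximal and not normal, so its normal closure is $G$. Hence (O3) is impossible. The singular primes are the divisors of $n$ by Lemma 4.2. Now compare Theorems 4.5 and 1.1. ∎

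For groups of prime order, the next corollary is the cyclic term theorem [3], [6, Theorem 4.1.8]. Condition (1) asks for a $G$-term of the regular action in the sense of [12].

**Corollary 4.7.** *For a Taylor algebra $\mathbf A$ and any finite group $G$, the following are equivalent:*

1. *$\mathbf A$ has a term operation satisfying $t((x_{gh})_{g\in G})=t((x_g)_{g\in G})$ for all $h\in G$;*
2. *every action of $G$ on an algebra in $\mathrm{HSP}(\mathbf A)$ has a fixed point;*
3. *every action of a subgroup of $G$ on an algebra in $\mathrm{HS}(\mathbf A)$ has a fixed point.*

*Proof.* We may assume that $G$ is nontrivial. Apply Theorem 4.5 to the action of $G$ on itself by left multiplication, so that $K=1$.

$(1)\Rightarrow(2)$. For any element $b$, the element $t((g^{-1}b)_{g\in G})$ is fixed.

$(2)\Rightarrow(3)$. Condition (2) gives the constant tuple property, which excludes (O3).

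$(3)\Rightarrow(1)$. Obstructions (O1) and (O3) are excluded by the assumptions. A singular prime $p$ divides $|G|$, and a subgroup of order $p$ acts on any $p$-affine algebra by translations without a fixed point. So (O2) is excluded too. ∎

Next we strengthen the identities available in algebras with WNU terms of all arities [19, Theorem 4.15]; see [5, 21] for other identities in these algebras. Call a tuple *tie-free* if no two disjoint nonempty sets of its values occupy the same number of positions. For example, $(x,\dots,x,y)$ is tie-free when its length is at least 3, and so is $(x,y,y,z,z,z,z)$. Every evaluation of a tie-free tuple of variables is tie-free. An operation is *symmetric on* a tuple if it takes the same value on all permutations of that tuple.

**Theorem 4.8.** *Suppose $n\ge4$ and $\mathbf A$ has WNU term operations of all arities $3,\dots,n$. Then $\mathbf A$ has an $n$-ary term operation that is symmetric on all tie-free tuples.*

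*Proof.* By Theorem 1.1, $\mathbf A$ is Taylor and has no $p$-affine subquotient with $p\le n$. Let $Y\subseteq A^n$ be the $S_n$-orbit of a nonconstant tie-free tuple $a$. Every prime that is singular for $Y$ divides $n!$. So there is no obstruction (O1) or (O2) for this action.

The stabilizer $K$ of $a$ is the product of the symmetric groups on the level sets of $a$. Let $K\le H\le S_n$, and let $N$ be the normal closure of $K$ in $H$. The group $N$ is generated by transpositions, so it is the product of the symmetric groups on its orbits in $[n]$. These orbits are unions of level sets, and hence have pairwise different sizes. The group $H$ permutes them, so it preserves each of them. Thus $H=N$, and $H$ acts trivially whenever $K$ does. So there is no obstruction (O3).

By Theorem 4.5, $\mathbf A$ has the constant tuple property for every such $Y$. It remains to apply Lemma 4.1 to $\mathrm{Clo}_n(\mathbf A)\le\mathbf A^{A^n}$. ∎

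No tuple of variables with a tie can be added, as a variant of an example from [20] shows. Define $m(x,y,z)$ on $\{0,1,*\}$ to be the majority operation on $\{0,1\}^3$, to return $*$ on $(*,*,*)$, and otherwise to return the first argument different from $*$. Every two-element subset is a majority algebra or a semilattice. Every subquotient of size at least 2 contains a copy of one of these, so by Theorem 1.1 there are WNU terms of all arities.

Given a tie, substitute $0$ and $1$ for the two tied sets of variables and $*$ for the rest. Swapping $0$ and $1$ is an automorphism, so a term that is symmetric on this tuple must return $*$. But some permutation of the tuple puts $0$ at a variable occurring in the term, and then the value is not $*$.

We now turn to fully symmetric operations.

**Theorem 4.9.** *For an algebra $\mathbf A$ and $n\ge2$, the following are equivalent:*

1. *$\mathbf A$ has symmetric term operations of all arities up to $n$;*
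2. *every action on an algebra in $\mathrm{HS}(\mathbf A)$ that has an orbit of size at most $n$ has a fixed point.*

*Proof.* $(1)\Rightarrow(2)$. Apply a symmetric term operation to a list of the elements of the orbit.

$(2)\Rightarrow(1)$. The algebra $\mathbf A$ is Taylor, since otherwise swapping the two elements of an obstruction (O1) would violate (2). Assume that $S_m$ has no fixed point on $\mathrm{Clo}_m(\mathbf A)$ for some $m\le n$. By Corollary 4.7, some $H\le S_m$ acts without a fixed point on some $\mathbf B\in\mathrm{HS}(\mathbf A)$. Choose $H$ minimal.

The group $H$ moves some $i\in[m]$. The stabilizer $H_i$ is a proper subgroup, so it fixes some $b\in B$. The $H$-orbit of $b$ has size at most $[H:H_i]\le m$, which contradicts (2). ∎

The reduction to simple groups in the next lemma parallels [16].

**Lemma 4.10.** *Suppose some group acts without a fixed point on an algebra in $\mathrm{HS}(\mathbf A)$. Then some simple group $T$ acts without a fixed point on some $\mathbf C\in\mathrm{HS}(\mathbf A)$ in the following way. If $M_1,\dots,M_k$ represent the conjugacy classes of maximal subgroups of $T$, then $C$ contains $k$ distinct orbits of sizes $[T:M_1],\dots,[T:M_k]$.*

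*Proof.* Among all actions without a fixed point on algebras in $\mathrm{HS}(\mathbf A)$, choose one with $|T|$ minimal. Every proper subgroup of $T$ then has a fixed point in $C$. If $1\ne N\ne T$ were normal, then $T/N$ would act without a fixed point on the subalgebra of points fixed by $N$. This contradicts minimality, so $T$ is simple.

Each $M_j$ fixes a point, and by maximality it is the full stabilizer of that point. Points with nonconjugate stabilizers lie in different orbits. ∎

**Theorem 4.11.** *Suppose $|A|\ge2$ and $q$ is the largest prime not exceeding $|A|$. The following are equivalent:*

1. *$\mathbf A$ has symmetric term operations of all arities;*
2. *$\mathbf A$ has symmetric term operations of all arities up to $q$;*
3. *$\mathbf A$ has cyclic term operations of all prime arities up to $|A|$, and symmetric term operations of all arities up to $|A|/2$;*
4. *every $\mathbf B\in\mathrm{HS}(\mathbf A)$ has an element fixed by all its automorphisms;*
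5. *any two automorphisms of any $\mathbf B\in\mathrm{HS}(\mathbf A)$ have a common fixed point.*

*Proof.* The implications $(1)\Rightarrow(2)$ and $(4)\Rightarrow(5)$ are trivial. Bertrand's postulate gives $(2)\Rightarrow(3)$, and Theorem 4.9 gives $(4)\Rightarrow(1)$. Assume that (4) fails, and take $T$ and $\mathbf C$ from Lemma 4.10. We show that (3) and (5) fail.

Suppose $T=\langle g\rangle$ has prime order $p$. Then $p\le|C|\le|A|$. A $p$-ary cyclic term applied to $(c,gc,\dots,g^{p-1}c)$ would give a fixed point, so (3) fails.

Otherwise $T$ is not cyclic, so it is the union of its maximal subgroups. A finite group is never the union of the conjugates of one proper subgroup, so $k\ge2$. Hence some orbit has size at most $|A|/2$, and (3) fails by Theorem 4.9.

Finally, every finite simple group is generated by two elements [1], so (5) fails. ∎

The theorem of [1] depends on the classification of finite simple groups. We use it only for condition (5).

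The bound $q$ is optimal for every size of $A$; for prime sizes this was observed in [7]. Extend $\mathbb Z_q$ by $|A|-q$ new, linearly ordered elements. For $k<q$, let $f_k$ return the largest new element among its $k$ arguments if there is one, and their average in $\mathbb Z_q$ otherwise. These operations are symmetric and idempotent. The subalgebra $\mathbb Z_q$ has the automorphism $x\mapsto x+1$, so there is no symmetric term of arity $q$.

Idempotence is necessary for (4) and (5). A three-element set with all permutations as unary operations satisfies both conditions but has no symmetric binary term.

Carvalho and Krokhin [9] found a 21-element structure with cyclic polymorphisms of all arities and no symmetric polymorphism of arity 5. They left open whether it is the smallest such structure. The next corollary, together with Lemma 5.1, shows that it is.

**Corollary 4.12.** *Suppose $|A|\le20$ and $\mathbf A$ has cyclic term operations of all prime arities up to $|A|$. Then $\mathbf A$ has symmetric term operations of all arities.*

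*Proof.* Otherwise the previous proof gives a nonabelian simple group $T$ whose classes of maximal subgroups have indices $d_1\le\dots\le d_k$, with $k\ge2$ and $\sum d_i\le20$.

If $d_1\le7$, then $T$ embeds into $S_7$, so it is $A_5$, $\mathrm{PSL}_3(2)$, $A_6$ or $A_7$. These groups have pairwise nonconjugate maximal subgroups of indices $(5,6,10)$, $(7,7,8)$, $(6,10,15)$ and $(7,21)$, respectively. Each sum exceeds 20.

Hence $k=2$ and $8\le d_1\le d_2\le20-d_1$. Let $p$ be a prime dividing $d_2$. The normalizer of a Sylow $p$-subgroup lies in a maximal subgroup $M$. Sylow's theorem for $T$ and $M$ gives $[T:M]\equiv1\pmod p$. This index is not $d_2$, so $p\mid d_1-1$. For $d_1=8,9,10$, the number $d_2$ is therefore a power of $7,2,3$, respectively. No such power lies between $d_1$ and $20-d_1$. ∎

## 5 Constraint Satisfaction Problem

### 5.1 Reduction to a core

In this subsection $\mathbf A$ need not be idempotent. Choose a unary term operation $e$ with minimal range. Replacing it by a power, we may assume that $e\circ e=e$. Let $\mathbf A^\circ$ be the algebra on $e(A)$ whose operations are the restrictions of those term operations that preserve $e(A)$ and are idempotent on it. The following lemma is standard.

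**Lemma 5.1.** *$\mathbf A$ has a symmetric (cyclic) term operation of arity $k$ if and only if $\mathbf A^\circ$ has one.*

*Proof.* Such an operation $f$ of $\mathbf A^\circ$ gives the operation $f(e(x_1),\dots,e(x_k))$ of $\mathbf A$. Conversely, let $s$ be such an operation of $\mathbf A$. By minimality, $u(x)=e(s(x,\dots,x))$ permutes $e(A)$. So $u^j\circ e\circ s$ is idempotent on $e(A)$ for a suitable $j$. ∎

Since $|e(A)|\le|A|$, we obtain the conjecture of Brady and Mui in a sharp form.

**Corollary 5.2.** *Conditions (1), (2) and (3) of Theorem 4.11 are equivalent for every finite algebra of size at least 2, idempotent or not.*

### 5.2 When linear programming solves CSP

The BLP relaxation of an instance asks for a probability distribution on the domain for each variable, and one on the relation of each constraint, with matching marginals. It is a linear program of size polynomial in the instance and in $\Gamma$. We say that *BLP solves* $\mathrm{CSP}(\Gamma)$ if the program is feasible only for satisfiable instances. This happens if and only if $\Gamma$ has symmetric polymorphisms of all arities [13]; see also [2, Section 7].

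**Theorem 5.3.** *Suppose $\Gamma$ is a finite constraint language on a set $A$ with $|A|\ge2$, and $q$ is the largest prime not exceeding $|A|$. Then BLP solves $\mathrm{CSP}(\Gamma)$ if and only if $\Gamma$ has symmetric polymorphisms of all arities up to $q$. This can be decided in time $N^{O(|A|)}$, where $N$ is the size of an explicit listing of $A$ and $\Gamma$.*

*Proof.* The equivalence is Corollary 5.2 for the algebra $\mathbf A$ of all polymorphisms of $\Gamma$. For the time bound we use the self-reduction idea of Chen and Larose [10].

Find $e$ by trying all unary maps. Let $\Gamma^\circ$ consist of the relations of $\Gamma$ restricted to $e(A)$, together with the relations $x=a$ for $a\in e(A)$. Its polymorphisms are the operations of $\mathbf A^\circ$.

For each $k\le q$, build an instance $\mathcal I_k$ of $\mathrm{CSP}(\Gamma^\circ)$ whose variables are the $k$-element multisets over $e(A)$. For every $R\in\Gamma^\circ$ and all $r_1,\dots,r_k\in R$, impose $R$ on the multisets formed by the entries of $r_1,\dots,r_k$ in each coordinate. The instance has size $N^{O(k)}$, and its solutions are the $k$-ary symmetric polymorphisms of $\Gamma^\circ$.

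Go through the variables of $\mathcal I_k$ and fix each one to a value that keeps the BLP relaxation feasible, rejecting if there is none. Accept if the resulting assignment is a solution for every $k\le q$.

If we accept, then Lemma 5.1 and the first part show that BLP solves $\mathrm{CSP}(\Gamma)$. Conversely, if BLP solves $\mathrm{CSP}(\Gamma)$, then $\Gamma^\circ$ has symmetric polymorphisms of all arities. So every $\mathcal I_k$ is satisfiable and every feasibility test decides satisfiability correctly. Hence we accept. ∎

For promise CSPs the corresponding problem is undecidable [14].

## 6 Characteristic subuniverses

In this section we prove Theorem 3.2.

### 6.1 Absorption

**Lemma 6.1.** *Suppose $\mathbf A$ has a nontrivial BA subuniverse. Then it has a nontrivial characteristic one.*

*Proof.* Let $B$ be a nontrivial subuniverse that is absorbing with a binary term $t$. Its images under automorphisms are absorbing with the same $t$. If $B_1$ and $B_2$ are nonempty and absorbing with $t$, then $B_1\cap B_2$ is absorbing with $t$ and contains $t(b_1,b_2)$ for $b_i\in B_i$. Hence the intersection of all the images of $B$ is as required. ∎

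The next lemma is a special case of Zhuk's form of the Absorption Theorem of Barto and Kozik [3]; see [6]. We derive it from Lemma 3.1 for completeness.

**Lemma 6.2.** *Suppose $\mathbf M$ is a Taylor algebra without nontrivial BA or central subuniverses, and $\mathbf A$ has no nontrivial BA subuniverse. Suppose $R\le_{sd}\mathbf M\times\mathbf A$ and $(a+R)\cap(a'+R)\ne\varnothing$ for all $a,a'\in M$. Then $R=M\times A$.*

*Proof.* Parts (3), (5) and (6) of Lemma 3.1 give the following, for every $m\ge1$:

$(*)$ If $E\le_{sd}\mathbf M^m\times\mathbf M^m$ and $Z(E)\ne\varnothing$, then $E$ is full.

Let $\sigma_k\le\mathbf M^k$ consist of the tuples $(x_1,\dots,x_k)$ with $\bigcap_i(x_i+R)\ne\varnothing$. By assumption $\sigma_2$ is full. Suppose $k\ge3$ is minimal such that $\sigma_k$ is not full, and take $(a_1,\dots,a_k)\notin\sigma_k$. Define $E(x,y)=\sigma_k(a_1,\dots,a_{k-2},x,y)$. Since $\sigma_{k-1}$ is full, $E$ is reflexive and $a_1\in Z(E)$. But $(a_{k-1},a_k)\notin E$, which contradicts $(*)$. So every $\sigma_k$ is full, and the subuniverse
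$$Z=\bigcap_{a\in M}(a+R)$$
of $\mathbf A$ is nonempty.

Assume that $Z\ne A$. Then $Z$ is not BA. By Lemma 3.1(1), there is $F\le\mathbf A^2$ that misses $Z^2$ and contains pairs $(z,b)$ and $(b',z')$ with $z,z'\in Z$. Put $m=|M|$ and define $E\le\mathbf M^m\times\mathbf M^m$ by
$$E(u,v)=\exists x\,\exists y\;\Big(F(x,y)\wedge\bigwedge_{i=1}^m\big(R(u_i,x)\wedge R(v_i,y)\big)\Big).$$
Choose $c,c'\in M$ with $(c,b),(c',b')\in R$. Then $E$ contains $(u,(c,\dots,c))$ and $((c',\dots,c'),v)$ for all $u$ and $v$. So $E$ is subdirect and $Z(E)\ne\varnothing$.

Let $u$ list all elements of $M$. Witnesses $x,y$ for $(u,u)\in E$ would both lie in $Z$, which is impossible. So $E$ is not full, contradicting $(*)$. Hence $Z=A$. ∎

### 6.2 Connected relations

Call a subuniverse $\rho\le\mathbf A^2$ *connected* if it is reflexive and its transitive closure is $A^2$. The following lemma is the main new step.

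**Lemma 6.3.** *Suppose $\mathbf A$ is a Taylor algebra without nontrivial BA subuniverses, and $\mathbf A$ has a connected relation other than $A^2$. Then $\mathbf A$ has a nontrivial characteristic central subuniverse.*

*Proof.* Let $\mathcal R$ be the set of inclusion-maximal connected relations other than $A^2$. It is nonempty and closed under converses and under automorphisms of $\mathbf A$.

We claim that $\rho\circ\rho'=A^2$ for all $\rho,\rho'\in\mathcal R$. The composition contains $\rho\cup\rho'$, so it is connected. If it is not $A^2$, then maximality gives $\rho=\rho\circ\rho'=\rho'$. Then $\rho$ is transitive and connected, so $\rho=A^2$, a contradiction. Applying the claim to $\rho$ and the converse of $\rho'$, we get
$$(a+\rho)\cap(a'+\rho')\ne\varnothing\qquad\text{for all }a,a'\in A\text{ and }\rho,\rho'\in\mathcal R.\tag{6.1}$$

Let $\mathcal F$ be the family of proper central subuniverses of $\mathbf A$ that contain a set $a+\rho$ with $a\in A$ and $\rho\in\mathcal R$. Automorphisms permute $\mathcal F$.

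*Case 1: $\mathcal F\ne\varnothing$.* By (6.1), any two members of $\mathcal F$ meet. By Lemma 3.1(4), their intersection is nonempty and central. It is also proper and characteristic.

*Case 2: $\mathcal F=\varnothing$.* Choose a chain
$$A=M_0\supsetneq M_1\supsetneq\dots\supsetneq M_\ell=M,\qquad \ell\ge0,$$
in which each $M_{i+1}$ is a nontrivial BA or central subuniverse of $\mathbf M_i$, and $\mathbf M$ has no such subuniverse.

Fix $\rho\in\mathcal R$. We show by induction that $M_i+\rho=A$. For $i=0$ this follows from reflexivity. If $M_i+\rho=A$, then $\rho\cap(M_i\times A)$ is subdirect in $\mathbf M_i\times\mathbf A$. By Lemma 3.1(2), $M_{i+1}+\rho$ is BA or central in $\mathbf A$, and it contains $a+\rho$ for any $a\in M_{i+1}$. It is not a nontrivial BA subuniverse by assumption. It is not a proper central subuniverse because $\mathcal F=\varnothing$. So it equals $A$.

Thus $\rho\cap(M\times A)$ is subdirect in $\mathbf M\times\mathbf A$. By (6.1) and Lemma 6.2, it equals $M\times A$. In other words, $M\subseteq Z(\rho)$.

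This holds for every $\rho\in\mathcal R$, with the same $M$. Each $Z(\rho)$ is central by Lemma 3.1(3), and proper because $\rho\ne A^2$. Therefore $\bigcap_{\rho\in\mathcal R}Z(\rho)$ is a nontrivial central subuniverse. It is characteristic because automorphisms permute $\mathcal R$. ∎

### 6.3 Maximal congruences

**Lemma 6.4.** *Suppose $\mathbf A$ is Taylor and $A^2$ is its only connected relation. Then condition (3b) of Theorem 3.2 holds.*

*Proof.* Put $\mathbf S_i=\mathbf A/\theta_i$. We use induction on $k$, the case $k=1$ being trivial. Let $\alpha=\theta_1\cap\dots\cap\theta_{k-1}$. By the inductive assumption, $\mathbf A/\alpha$ is naturally isomorphic to $\mathbf S_1\times\dots\times\mathbf S_{k-1}$.

If $\alpha\not\subseteq\theta_k$, then the join of $\alpha$ and $\theta_k$ is $A^2$. So $\alpha\circ\theta_k$ is connected, and hence equals $A^2$. This means that every block of $\alpha$ meets every block of $\theta_k$, as required.

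Assume that $\alpha\subseteq\theta_k$. Then $k\ge3$, because the congruences are distinct and maximal. The image of $\mathbf A$ in $\mathbf S_1\times\dots\times\mathbf S_k$ is the graph of a homomorphism
$$f\colon\mathbf S_1\times\dots\times\mathbf S_{k-1}\to\mathbf S_k.$$
Fix all arguments of $f$ except one. By idempotence we obtain a homomorphism from some $\mathbf S_j$ to $\mathbf S_k$. It is onto, by the inductive assumption for the congruences other than $\theta_j$. Since both algebras are simple, it is an isomorphism.

Now fix all arguments except the first two. We get a homomorphism $h\colon\mathbf S_1\times\mathbf S_2\to\mathbf S_k$ that is bijective in each argument. For $c\in S_k$, the subuniverse $h^{-1}(c)$ is then the graph of an isomorphism $\psi\colon\mathbf S_1\to\mathbf S_2$. The diagonal of $S_1^2$ is a block of the kernel of the homomorphism $(x,y)\mapsto h(x,\psi(y))$. Thus $\mathbf S_1$ is a simple abelian Taylor algebra, and so it is $p$-affine. This contradicts the choice of $\theta_1$. ∎

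**Lemma 6.5.** *Suppose $\mathbf A$ is Taylor and $A^2$ is its only connected relation. Then condition (3a) of Theorem 3.2 holds.*

*Proof.* Let $\mathbf S$ be a simple quotient. The preimage of a connected relation of $\mathbf S$ is connected, so $S^2$ is the only connected relation of $\mathbf S$.

Suppose $\mathbf S$ is not PC. Then its operations and the constants lie in a maximal clone. By Rosenberg's classification [17], $\mathbf S$ preserves one of the following:

- (i) a partial order with a least and a greatest element;
- (ii) an equivalence relation other than equality and $S^2$;
- (iii) the relation $x_1+x_2=x_3+x_4$ of an elementary abelian group;
- (iv) a proper reflexive symmetric binary relation $\rho$ with $Z(\rho)\ne\varnothing$;
- (v) a proper relation $\rho$ of arity $k\ge3$ that contains every tuple with a repeated entry.

Simplicity excludes (ii). In case (iv) the relation is connected, which is impossible. In case (v), take $(a_1,\dots,a_k)\notin\rho$. The relation $\rho(a_1,\dots,a_{k-2},x,y)$ is proper and reflexive, and it contains $(a_1,y)$ and $(y,a_1)$ for all $y$. So it is connected, which is again impossible.

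In case (iii), the kernel of $(x,y)\mapsto x-y$ is a congruence of $\mathbf S^2$ with the diagonal as a block. So $\mathbf S$ is abelian, and hence $p$-affine. Case (i) is the remaining alternative in (3a). ∎

### 6.4 Proof of Theorem 3.2

If $\mathbf A$ has a nontrivial BA subuniverse, then Lemma 6.1 gives (1). If it has none but has a connected relation other than $A^2$, then Lemma 6.3 gives (2). In the remaining case, Lemmas 6.4 and 6.5 give (3). ∎

## References

[1] M. Aschbacher and R. Guralnick. Some applications of the first cohomology group. *J. Algebra* 90 (1984), 446–460.

[2] L. Barto, J. Bulín, A. Krokhin and J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM* 68(4), 2021.

[3] L. Barto and M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Log. Methods Comput. Sci.* 8(1), 2012.

[4] L. Barto, M. Kozik and D. Stanovský. Mal'tsev conditions, lack of absorption, and solvability. *Algebra Universalis* 74 (2015), 185–206.

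[5] Z. Brady. Examples, counterexamples, and structure in bounded width algebras. arXiv:1909.05901.

[6] Z. Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.

[7] Z. Brady and H. Mui. Symmetric operations on domains of size at most 4. arXiv:2102.07329.

[8] A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS* 2017.

[9] C. Carvalho and A. Krokhin. On algebras with many symmetric operations. *Internat. J. Algebra Comput.* 26 (2016), 1019–1032.

[10] H. Chen and B. Larose. Asking the metaquestions in constraint tractability. *ACM Trans. Comput. Theory* 9(3), 2017.

[11] D. Hobby and R. McKenzie. *The Structure of Finite Algebras.* Contemp. Math. 76, AMS, 1988.

[12] A. Kazda and M. Kompatscher. The local-global property for $G$-invariant terms. arXiv:2109.02065.

[13] G. Kun, R. O'Donnell, S. Tamaki, Y. Yoshida and Y. Zhou. Linear programming, width-1 CSPs, and robust satisfaction. *ITCS* 2012.

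[14] A. Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639.

[15] M. Maróti and R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59 (2008), 463–489.

[16] S. Meyer and F. Starke. Finite simple groups in the primitive positive constructability poset. arXiv:2409.06487.

[17] I. Rosenberg. Über die funktionale Vollständigkeit in den mehrwertigen Logiken. *Rozpravy Československé Akad. Věd* 80 (1970), 3–93.

[18] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), 2020.

[19] D. Zhuk. Strong subalgebras and the Constraint Satisfaction Problem. arXiv:2005.00593.

[20] D. Zhuk. A simplified proof of the CSP Dichotomy Conjecture and XY-symmetric operations. arXiv:2404.01080.

[21] D. Zhuk. Singleton algorithms for the Constraint Satisfaction Problem. arXiv:2509.18434.
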